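\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\title{Stop-and-go waves in car-following models on a ring of arbitrary size}
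\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a ring of identical vehicles, each of which relaxes towards a target speed determined by the vehicle ahead. We prove that linear instability of the uniform flow implies the existence of stop-and-go waves: on a ring of $N$ vehicles, every unstable mode $m<N/2$ gives a travelling wave with exactly $m$ jams. This holds for the optimal velocity model with any bounded monotone velocity function of bounded slope and any reaction delay. It also holds for overdamped drivers who respond to the speed of their leader. No parameter has to be small or large. The proof works in a non-convex set of profiles with a free turning point, which we straighten into a convex set, and uses a lower bound for the speed of such profiles. We also show that branches of waves join the Hopf points, as numerical continuation had indicated. Finally, for the optimal velocity and full velocity difference models, we find the exact slope below which all solutions on a given ring converge to the uniform flow.
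\end{abstract}

{\small\noindent\textbf{AMS subject classifications (2020).} 34K13, 34C25, 34D23, 47H11, 76A30.\\
\textbf{Keywords.} Car-following model, travelling wave, fixed point index, global bifurcation.}

\section{Introduction}

This article is concerned with stop-and-go waves for the car-following model
\begin{equation}\label{eq:model}
\tau\big(h_n(t-\delta),v_n(t),v_{n+1}(t)\big)\,\dot v_n(t)=W\big(h_n(t-\delta),v_{n+1}(t)\big)-v_n(t),\qquad x_{n+N}=x_n+N\ell .
\end{equation}
Here $x_n$ is the position of the $n$-th of $N\geq3$ vehicles on a ring of length $N\ell$, $v_n=\dot x_n$ is its speed and $h_n=x_{n+1}-x_n$ is its headway. The function $W$ is the target speed, $\tau>0$ is a relaxation time and $\delta\geq0$ is a reaction delay.

The best known instance of \eqref{eq:model} is
\begin{equation}\label{eq:FVD}
T\dot v_n=V(h_n)-v_n+\kappa\,(v_{n+1}-v_n),\qquad T>0,\quad\kappa\geq0 .
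\end{equation}
This is the optimal velocity model of Bando et al.\ \cite{Bando} when $\kappa=0$, and the full velocity difference model of Jiang, Wu and Zhu \cite{JWZ} when $\kappa>0$. In simulations, an unstable uniform flow breaks up into jams which travel backwards through the line of vehicles. This is the standard explanation of the jams without bottleneck seen in the ring experiment of Sugiyama et al.\ \cite{Sugiyama}; see Wilson \cite{Wilson} for a general discussion.

Gasser, Sirito and Werner \cite{GSW} proved that the uniform flow of the optimal velocity model loses its stability in a Hopf bifurcation, which yields small waves near the critical parameters. The analysis was extended to variable relaxation times in \cite{GSSW}, and to delayed reactions by Orosz and St\'ep\'an \cite{OS}. Away from the Hopf points the waves have been followed numerically \cite{GSW,OWK,OKW}. In particular, Orosz, Wilson and Krauskopf \cite{OWK} found branches which connect one Hopf point to another. Explicit waves are known when $V$ is a step function or is piecewise linear \cite{SY,NIIB}, and for a related first-order model with exponential or hyperbolic tangent $V$ \cite{Whitham,IIN}. Komatsu and Sasa \cite{KS} gave a formal expansion near the critical point, and Ikeda, Kan and Ogawa \cite{IKO} treated continuum approximations. The closest result to ours is due to Ikeda and Miyaji \cite{IM}. Starting from the step function limit, they constructed fronts and periodic waves of large period in the optimal velocity model for sufficiently steep $V$.

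As far as we know, these works leave open the question raised by the simulations: given the model, the number of vehicles and the density, does instability of the uniform flow imply that a stop-and-go wave exists? Global bifurcation theory alone does not answer it. That theory does not count the jams along a branch, and it allows the branch to escape with its time period tending to infinity.
\medskip

We answer the question affirmatively for two classes of laws \eqref{eq:model}, and we prove that the Hopf points are connected. The main idea is taken from Griette and Herrera \cite{GH}, who constructed slowly oscillating solutions of a Volterra equation with non-symmetric feedback. They replace symmetry by a set of functions of prescribed shape in which the position of the sign change is free. This set is not convex, but cutting each function at the free point and rescaling the two pieces maps it homeomorphically onto a convex set. We apply this construction to velocity profiles which rise once and fall once per period, the free point being the maximum. The preservation of this shape by certain convolutions is classical \cite{MSW,RS}. For even profiles, which form a convex cone, it was used by Herrmann \cite{Herrmann} in Fermi--Pasta--Ulam chains. Evenness is not available for \eqref{eq:model}, because relaxation is irreversible.

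Our problem differs from that of \cite{GH} in that the ring prescribes the wavelength, while the wave speed is unknown. We therefore replace the Poincar\'e map and the barriers of \cite{GH} by a normalised response map, and we treat the amplitude and the speed as additional unknowns. The central estimate is a lower bound for the speed of any wave with the prescribed shape, which rules out infinite periods. The global branches then follow from a separation argument in the manner of Rabinowitz \cite{Rab}. We complement these results with a global convergence theorem, proved by a frequency-domain argument of Popov type \cite{Popov}.

Section \ref{sec:main} contains the assumptions and the statements. The linearised equation is treated in Section \ref{sec:linear} and the class of shapes in Section \ref{sec:shape}. Section \ref{sec:apriori} gives the a priori estimates. In Section \ref{sec:index} we set up the fixed point problem and compute its index. The theorems are proved in Section \ref{sec:proofs} and applied to \eqref{eq:FVD} in Section \ref{sec:examples}.

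\section{Main results}\label{sec:main}

We first state the hypotheses on $W=W(h,w)$ and $\tau$.

\begin{assumption}\label{as:W}
The functions $W\colon\R^2\to\R$ and $\tau\colon\R^3\to\R$ are of class $C^1$, and there are constants $L>0$, $\bar k<1$ and $\bar\tau$ such that
\begin{equation}\label{eq:bounds}
0\leq\partial_hW\leq L,\qquad 0\leq\partial_wW\leq\bar k,
\end{equation}
and $0<\tau\leq\bar\tau$. The equilibrium speed $V$, defined by $W(h,V(h))=V(h)$, is bounded.
\end{assumption}

\begin{assumption}\label{as:AB}
One of the following holds.
\begin{enumerate}[label=(\Alph*)]
\item $W$ does not depend on $w$, so that $W(h,w)=V(h)$. The delay $\delta\geq0$ is arbitrary.
\item $\delta=0$, $\partial_hW>0$ and $4\bar\tau L\leq1$.
\end{enumerate}
\end{assumption}

Case (A) places no restriction on the parameters. The inequality in (B) makes a single vehicle behind a steady leader overdamped; the ring can still be unstable.

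The uniform flow is the solution $h_n=\ell$, $v_n=V(\ell)$. Set
\[
a=a(\ell)=\partial_hW(\ell,V(\ell)),\qquad k=\partial_wW(\ell,V(\ell)),\qquad \tau_\ell=\tau(\ell,V(\ell),V(\ell)).
\]
A perturbation $e^{zt+in\theta}$ of the positions solves the linearised equation when
\begin{equation}\label{eq:char}
\tau_\ell z^2+z=a\,e^{-\delta z}(e^{i\theta}-1)+k\,z\,e^{i\theta}.
\end{equation}
The mode $m$ is \emph{unstable} if \eqref{eq:char} with $\theta=2\pi m/N$ has a root with $\re z>0$. The uniform flow is \emph{linearly unstable} if some mode is unstable. For a real wavelength $P>2$ and $\theta=2\pi/P$, define $\Omega_P>0$ and $\Lambda_P=\Lambda_P(\ell)$ by
\begin{align}
\delta\Omega_P+\arctan(\tau_\ell\Omega_P)&=\frac\theta2,&
\Lambda_P&=\frac{\Omega_P\sqrt{1+\tau_\ell^2\Omega_P^2}}{2\sin(\theta/2)}&&\text{in case (A)},\label{eq:LA}\\
\tau_\ell\Omega_P&=(1+k)\tan\frac\theta2,&
\Lambda_P&=\frac{(1+k)(1-k\cos\theta)}{\tau_\ell(1+\cos\theta)}&&\text{in case (B)}.\label{eq:LB}
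\end{align}
The two definitions agree when both cases hold.

A continuous $P$-periodic function is called \emph{unimodal} if it is not constant and, for some $\xi_1<\xi_2<\xi_1+P$, it is nondecreasing on $[\xi_1,\xi_2]$ and nonincreasing on $[\xi_2,\xi_1+P]$. We write $\langle u\rangle$ for the mean value of $u$, and $Bu(\xi)=\int_\xi^{\xi+1}u$.

\begin{definition}[Stop-and-go wave]\label{def:wave}
A \emph{stop-and-go wave} of wavelength $P$ is a triple $(\ell,v,c)$, where $c>0$ and $v$ is a $P$-periodic unimodal $C^1$ function, such that
\begin{equation}\label{eq:wave}
\begin{gathered}
c\,\tau\big(H(\xi-c\delta),v(\xi),v(\xi+1)\big)\,v'(\xi)+v(\xi)=W\big(H(\xi-c\delta),v(\xi+1)\big),\\
H=\ell+c^{-1}\big(Bv-\langle v\rangle\big).
\end{gathered}
\end{equation}
\end{definition}

If $P=N/m$, then $x_n(t)=n\ell+c^{-1}\big(\int_0^{n+ct}v-n\langle v\rangle\big)$ solves \eqref{eq:model}, with $v_n(t)=v(n+ct)$ and $h_n(t)=H(n+ct)$. The profile $H$ is unimodal too (Lemma \ref{lem:operators}). Thus the ring carries exactly $m$ jams, and each driver accelerates once and brakes once per time period.

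\begin{thm}\label{thm:existence}
Let Assumptions \ref{as:W} and \ref{as:AB} hold. If $P>2$ and $a(\ell)>\Lambda_P(\ell)$, there is a stop-and-go wave $(\ell,v,c)$ of wavelength $P$.

In particular, whenever the uniform flow of \eqref{eq:model} is linearly unstable, the same ring carries a wave with exactly one jam. For every unstable mode $1\leq m<N/2$, it carries a wave with exactly $m$ jams.
\end{thm}

If $a(\ell)=\Lambda_P(\ell)$, then $i\Omega_P$ is a root of \eqref{eq:char}, and we call $(\ell,V(\ell),\Omega_P/\theta)$ a \emph{Hopf point}. The second theorem describes what happens when the density varies. Profiles are compared in the sup-norm.

\begin{thm}\label{thm:branch}
Let Assumptions \ref{as:W} and \ref{as:AB} hold, and suppose that $\partial_hW(h,w)\to0$ as $|h|\to\infty$, locally uniformly in $w$. Let $P>2$ and $a(\ell_0)>\Lambda_P(\ell_0)$. Then there is a compact connected set, made of stop-and-go waves and Hopf points of wavelength $P$, which contains a Hopf point with $\ell<\ell_0$ and a Hopf point with $\ell>\ell_0$.
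\end{thm}

The last theorem is a converse for the model \eqref{eq:FVD}. For that model the condition $a>\Lambda_P$ reads $V'(\ell)>\Lambda_P^*$ (see Section \ref{sec:examples}), where
\begin{equation}\label{eq:Lstar}
\Lambda_P^*=\frac{(1+2\kappa)\big(1+2\kappa\sin^2(\pi/P)\big)}{2T\cos^2(\pi/P)} .
\end{equation}

\begin{thm}\label{thm:global}
Let $T>0$, $\kappa\geq0$, and let $V\in C^1(\R)$ be bounded and strictly increasing. Suppose that $V'\leq\Lambda_N^*$, with equality on no open interval. Then, for every $\ell$, every solution of \eqref{eq:FVD} on the ring of $N$ vehicles satisfies $h_n(t)\to\ell$ and $v_n(t)\to V(\ell)$ as $t\to+\infty$.
\end{thm}

\begin{remark}
We make no claim about uniqueness or stability of the waves. As usual for these models, the equations are posed for all real headways, and collisions are not excluded. Theorems \ref{thm:existence} and \ref{thm:branch} do not cover a target speed which depends on $w$ when $\delta>0$ or $4\bar\tau L>1$.
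\end{remark}

From now on, and until Section \ref{sec:proofglobal}, Assumptions \ref{as:W} and \ref{as:AB} are in force.

\section{The linearised equation}\label{sec:linear}

The mode $0$ is not unstable, and the modes $m$ and $N-m$ have conjugate roots. It is therefore enough to consider $1\leq m\leq N/2$.

\begin{lem}\label{lem:unstable}
If the mode $m\leq N/2$ is unstable, then $a>\Lambda_{N/j}$ for all $1\leq j\leq m$ with $j<N/2$.
\end{lem}
\begin{proof}
Let $\theta=2\pi m/N\in(0,\pi]$ and let $z$ be a root with $\re z>0$. Then $a>0$, since for $a=0$ the roots are $0$ and $-(1-ke^{i\theta})/\tau_\ell$.

In case (A) we have $z(1+\tau_\ell z)e^{\delta z}=2a\sin(\theta/2)e^{i(\pi+\theta)/2}$. Comparing arguments gives $\delta|\im z|+\arctan(\tau_\ell|\im z|)>\theta/2$. Hence the first equation of \eqref{eq:LA} has a solution $\Omega<|\im z|$, even if $\theta=\pi$. Comparing moduli then gives
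\[
a>\frac{\Omega\sqrt{1+\tau_\ell^2\Omega^2}}{2\sin(\theta/2)}=\frac{1+\tau_\ell^2\Omega^2}{2\big(\Omega^{-1}\sin\delta\Omega+\tau_\ell\cos\delta\Omega\big)} .
\]
Since $\delta\Omega<\pi/2$, the last expression increases with $\Omega$, and thus with $\theta$.

In case (B), equation \eqref{eq:char} is quadratic; regard $a>0$ as a parameter. For small $a$, one root is close to $-(1-ke^{i\theta})/\tau_\ell$ and the other is $a(e^{i\theta}-1)/(1-ke^{i\theta})+O(a^2)$. Both have negative real part. Zero is never a root, and $i\Omega\neq0$ is a root if and only if
\begin{equation}\label{eq:RJ}
J_1(\Omega):=\frac{a\sin\theta}{\Omega}+k\cos\theta=1,\qquad J_2(\Omega):=\frac{a(1-\cos\theta)}{\Omega}+k\sin\theta=\tau_\ell\Omega .
\end{equation}
This is impossible for $\theta=\pi$. For $\theta<\pi$, the first equation implies $J_2=(1+k)\tan(\theta/2)$, so \eqref{eq:RJ} is equivalent to $\Omega=\Omega_{N/m}$ and $a=\Lambda_{N/m}$. By continuity of the roots, instability requires $\theta<\pi$ and $a>\Lambda_{N/m}$. Finally, the threshold \eqref{eq:LB} increases with $\theta$.
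\end{proof}

We now fix $P>2$ and $\theta=2\pi/P\in(0,\pi)$, and write $\hat u_j=\langle u\,e^{-ij\theta\xi}\rangle$. The linearisation of \eqref{eq:wave} is $\hat v_j=\chi_j(c)\hat v_j$ for $j\geq1$, where
\begin{equation}\label{eq:chi}
\chi_j(c)=\frac{1}{1+ij\tau_\ell\Omega}\left(a\,e^{-ij\delta\Omega}\,\frac{e^{ij\theta}-1}{ij\Omega}+k\,e^{ij\theta}\right),\qquad\Omega=c\theta .
\end{equation}

\begin{lem}\label{lem:chi}
Let $c$ range over the set $\{c>0\colon c\delta\leq1\}$.
\begin{enumerate}[label={\roman*)}]
\item $\chi_1(c)=1$ if and only if $a=\Lambda_P$ and $c=\Omega_P/\theta$.
\item If $a>\Lambda_P$, there is $c_\ell$ with $c_\ell\delta<1$ such that $\im\chi_1(c)$ has the sign of $c_\ell-c$, and $\chi_1(c_\ell)>1$.
\item If $a>0$, then $|\chi_j(c)|<|\chi_1(c)|\leq\bar k+L/c$ for all $j\geq2$.
\end{enumerate}
\end{lem}
\begin{proof}
In case (A),
\[
\chi_1(c)=\frac{2a\sin(\theta/2)}{\Omega\sqrt{1+\tau_\ell^2\Omega^2}}\,e^{-i\varphi},\qquad\varphi=\delta\Omega+\arctan(\tau_\ell\Omega)-\frac\theta2 .
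\]
The phase $\varphi$ increases with $c$, stays in $(-\pi,\pi)$ because $\delta\Omega\leq\theta$, and vanishes at $\Omega_P$. This proves i) and ii), with $c_\ell=\Omega_P/\theta$.

In case (B), $\chi_1=(J_1+iJ_2)/(1+i\tau_\ell\Omega)$, and i) was shown in the previous proof. If $a>\Lambda_P$, then $\tau_\ell\Lambda_P<1/4$, so $\cos\theta>0$ by \eqref{eq:LB}. The sign of $\im\chi_1$ is that of
\[
J_2-\tau_\ell\Omega J_1=\frac{a(1-\cos\theta)}{\Omega}+(k-\tau_\ell a)\sin\theta-k\tau_\ell\Omega\cos\theta ,
\]
which decreases strictly from $+\infty$. At $\Omega_1=a\sin\theta/(1-k\cos\theta)$ we have $J_1=1$, and the expression equals $(1+k)\tan(\theta/2)(1-a/\Lambda_P)<0$. Its zero therefore lies below $\Omega_1$, and there $\chi_1=J_1>1$.

For iii), recall that $k\delta=0$ in both cases. The squared modulus of the bracket in \eqref{eq:chi} is then
\[
\frac{4a^2\sin^2(j\theta/2)}{j^2\Omega^2}+\frac{2ak\sin j\theta}{j\Omega}+k^2 .
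\]
This is largest at $j=1$, where it is positive and at most $(a/c+k)^2$. The modulus of the denominator increases strictly with $j$.
\end{proof}

\section{Unimodal functions}\label{sec:shape}

All functions in this section are continuous and $P$-periodic. A function $u$ is unimodal or constant if and only if there are no level $l$ and points $\xi_1<\xi_2<\xi_3<\xi_4<\xi_1+P$ at which $u-l$ takes strictly alternating signs. Indeed, a failure of monotonicity between a minimum point and a maximum point produces four such points, and the converse is clear. Hence the class of unimodal or constant functions is preserved by translations, reflections, uniform limits, and composition with continuous nondecreasing functions. We say that $u$ is \emph{strictly unimodal} if it is strictly monotone on both of its intervals of monotonicity.

\begin{lem}\label{lem:caps}
Let $u$ be unimodal and $y=u(\cdot+1)-u$. Then $\hat u_1\neq0$ and $y\not\equiv0$. Moreover, there are points $\alpha,\beta$ with $\beta+1\leq\alpha\leq\beta+P-1$ and levels $u_-\leq u_+$ such that:
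\begin{enumerate}[label={\roman*)}]
\item $u\leq u_-$ on $[\beta,\beta+1]$, and $u\geq u_+$ on $[\alpha,\alpha+1]$;
\item $u$ is nondecreasing from $u_-$ to $u_+$ on $[\beta+1,\alpha]$, and nonincreasing from $u_+$ to $u_-$ on $[\alpha+1,\beta+P]$;
\item $y\geq0$ on $[\beta,\alpha]$, and $y\leq0$ on $[\alpha,\beta+P]$.
\end{enumerate}
\end{lem}
\begin{proof}
After a translation, $u$ is nondecreasing on $[-q,q]$ and nonincreasing on $[q,P-q]$. Integrating over a period, we find $\theta\int u\sin\theta\xi\dd\xi=\int(\cos\theta\xi-\cos\theta q)\dd u(\xi)>0$. Thus $\hat u_1\neq0$ and $\hat y_1=(e^{i\theta}-1)\hat u_1\neq0$.

Suppose first that $u$ is strictly unimodal. The sets $\{u\geq l\}$ are nested arcs of $\R/P\Z$, whose length decreases continuously and strictly from $P$ to $0$. Let $u_+$ be the level at which the arc has length $1$, and call this arc $[\alpha,\alpha+1]$. Let $u_-$ be the level at which it has length $P-1>1$, and call it $[\beta+1,\beta+P]$. Then i) and ii) hold. A zero of $y$ is a point $\xi$ such that $\xi$ and $\xi+1$ are the ends of one of the arcs, so the only zeros modulo $P$ are $\alpha$ and $\beta$. Since $y$ is positive at the minimum of $u$ and negative at its maximum, iii) follows. A general unimodal function is a uniform limit of strictly unimodal ones, and i)--iii) pass to the limit along a subsequence.
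\end{proof}

For a positive function $b$, let $E_bg$ be the unique periodic solution $z$ of $bz'+z=g$:
\begin{equation}\label{eq:Eb}
E_bg(\xi)=\int_{-\infty}^{\xi}\frac{g(s)}{b(s)}\exp\Big(-\int_s^\xi\frac1b\Big)\dd s .
\end{equation}
This is an average of $g$ with a positive weight of total mass one. For $\eps\geq0$, let $G_\eps$ be the heat semigroup, which multiplies $\hat u_j$ by $e^{-\eps j^2}$.

\begin{lem}\label{lem:operators}
If $u$ is unimodal, so are $Bu$, $E_bu$ and $G_\eps u$.
\end{lem}
\begin{proof}
Since $(Bu)'=y$, the first claim follows from Lemma \ref{lem:caps}.

The function $z=E_bu$ is not constant. Suppose that $z-l$ alternates in sign at four points of a period. Move each point to an extremum of $z$ within its component of $\{z\neq l\}$. At the new points $z'=0$, so $u=z$, and $u-l$ alternates in sign as well. This is a contradiction.

Finally, the multiplier $(1+\eps j^2/n)^{-1}$ is the composition of an operator $E_b$ with constant $b$ and of its mirror image. The powers $(1+\eps j^2/n)^{-n}$ tend to $e^{-\eps j^2}$ and are bounded by $(1+\eps j^2)^{-1}$. For $\eps>0$, the function $G_\eps u$ is therefore a uniform limit of unimodal functions, and it is not constant.
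\end{proof}

\section{A priori estimates}\label{sec:apriori}

We shall deform \eqref{eq:wave} into its linearisation, so we need estimates for a slightly larger family of equations.

\begin{definition}\label{def:profile}
A \emph{profile with speed} $c>0$ is a unimodal $C^1$ function $u$ such that
\begin{equation}\label{eq:profile}
b(\xi)u'(\xi)+u(\xi)=\widetilde W\big(\eta(\xi-c\delta),u(\xi+1)\big),\qquad\eta=c^{-1}\big(Bu-\langle u\rangle\big).
\end{equation}
Here $b$ is any continuous $P$-periodic function with $0<b\leq c\bar\tau$, and $\widetilde W$ is any $C^1$ function which satisfies \eqref{eq:bounds} and the same case of Assumption \ref{as:AB} as $W$.
\end{definition}

We keep the notation $y=u(\cdot+1)-u=c\eta'$. If $u$ is a profile, so is $-u$, with $\widetilde W$ replaced by $-\widetilde W(-\,\cdot\,,-\,\cdot\,)$.

\subsection{Steepness in the overdamped case}

\begin{lem}\label{lem:steep}
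In case (B), the derivative of a profile $u$ has exactly two zeros per period, and both are simple. If $\xi_M$ is a maximum point, then $Y=\max u-u$ satisfies
\begin{equation}\label{eq:steep}
Y'\leq-\frac{Y}{2c\bar\tau}\quad\text{on }[\xi_M-1,\xi_M].
\end{equation}
\end{lem}
\begin{proof}
By \eqref{eq:profile}, the function $r=bu'$ is $C^1$ and
\begin{equation}\label{eq:r}
r'=c^{-1}\partial_h\widetilde W\,y+\partial_w\widetilde W\,u'(\cdot+1)-r/b .
\end{equation}
Since $P>2$, one of the two intervals of monotonicity is longer than $1$. Suppose that it is the one on which $u$ is nonincreasing; otherwise begin with $-u$. Let $\xi_M$ be the left end of a maximal interval, possibly a point, on which $u=\max u$.

On $[\xi_M-1,\xi_M]$ we have $u'(\cdot+1)\leq0$ and $y\leq Y$. Moreover $L/c\leq1/(4b)$ and $Y'=-r/b$. Hence
\[
\Big(r-\frac Y2\Big)'\leq\frac{Y}{4b}-\frac rb+\frac r{2b}=-\frac1{2b}\Big(r-\frac Y2\Big).
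\]
As $r-Y/2$ vanishes at $\xi_M$, it is nonnegative on this interval. This proves \eqref{eq:steep}. By the choice of $\xi_M$, it also gives $u'>0$ on $[\xi_M-1,\xi_M)$. In particular the other interval of monotonicity is longer than $1$, and the same conclusions hold for $-u$.

Let $\xi_0$ be the last zero of $u'$ before $\xi_M$. Then $\xi_0+1<\xi_M$, so $y(\xi_0)>0$ and $u'(\xi_0+1)>0$. By \eqref{eq:r}, $r'(\xi_0)>0$. Thus $\xi_0$ is a simple zero of $u'$ and a strict local minimum, hence the only minimum point in a period. The same argument for $-u$ shows that the last zero of $u'$ before $\xi_0+P$ is simple and equals $\xi_M$.
\end{proof}

\subsection{A lower bound for the speed}

Periodic travelling waves in general have no minimal speed. On a ring, $v(\xi)$ with speed $c$ and $v((1+jN)\xi)$ with speed $c/(1+jN)$ describe the same motion. For unimodal waves the situation is different. Set
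\[
\sigma=\bar\tau+\delta,\qquad K=\max\{1,\sigma L\},\qquad c_0=\frac{1-\bar k}{\sigma\,(162K)^2}.
\]

\begin{prop}\label{prop:speed}
The speed of every profile satisfies $c\geq c_0$ and $c\delta\neq1$.
\end{prop}
\begin{proof}
Let $d=c\delta$ and $\rho=c\sigma$, and let $\|\cdot\|$ be the norm of $L^2(0,P)$. Define $\widetilde V$ by $\widetilde W(h,\widetilde V(h))=\widetilde V(h)$, and set $f=\widetilde V(\eta)$. With the notation of Lemma \ref{lem:caps}, write
\[
u=\bar u+q_+-q_-,\qquad q_+=(u-u_+)_+,\qquad q_-=(u_--u)_+ .
\]
Thus $\bar u$ is $u$ truncated at the levels $u_\pm$. Put $\bar y=\bar u(\cdot+1)-\bar u$, $M_\pm=\max q_\pm$ and $M=M_++M_-$. The bound $c\geq c_0$ is obvious if $\rho>1/(8K)$, so in Steps 1--3 we assume $\rho\leq1/(8K)$.

\smallskip\noindent\emph{Step 1: it suffices to show that $M\leq40K\|y\|$.}
Over a period, $\int fy=c\int\widetilde V(\eta)\eta'=0$ and $\int uy=-\frac12\|y\|^2$. Therefore $\frac12\|y\|^2=\int(f-u)y$. In case (A),
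\[
f-u=\int_0^du'(\cdot+s)\dd s+(bu')(\cdot+d).
\]
In case (B), the mean value theorem in the variable $w$ gives $bu'=(1-\tilde k)(f-u)+\tilde ky$ with $0\leq\tilde k(\xi)\leq\bar k$, so that $(f-u)y\leq b|u'||y|/(1-\bar k)$. In both cases
\[
\frac12\|y\|^2\leq\frac{\rho}{1-\bar k}\,\sup_{s}\int_0^P|y(\xi)|\,|u'(\xi+s)|\dd\xi .
\]
Let $\omega=B|u'|$. On $[\xi,\xi+1]$ we have $|y|\leq\omega(\xi)+\omega(\xi+1)$. Since $B$ preserves integrals over a period, the last integral is at most $\int_0^P(\omega(\xi)+\omega(\xi+1))\,\omega(\xi+s)\dd\xi\leq2\|\omega\|^2$. Hence
\begin{equation}\label{eq:energy}
(1-\bar k)\|y\|^2\leq4\rho\|\omega\|^2 .
\end{equation}
By Lemma \ref{lem:caps}, $\bar u$ is monotone on every interval of length $1$, so $B|\bar u'|=|\bar y|\leq|y|$. The function $B|q_\pm'|$ is bounded by $2M_\pm$ and has integral $2M_\pm$, so its norm is at most $2M_\pm$. Thus $\|\omega\|\leq\|y\|+2M$. If $M\leq40K\|y\|$, then $\|\omega\|\leq81K\|y\|$, and \eqref{eq:energy} gives $c\geq c_0$ because $y\not\equiv0$.

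In the next two steps we use that
\begin{equation}\label{eq:qy}
q_+\leq|y|\quad\text{on }[\alpha,\alpha+1],
\end{equation}
which holds because $u\leq u_+$ on $[\alpha+1,\alpha+2]$.

\smallskip\noindent\emph{Step 2: the bound on $M$ in case (A).}
Here $u=E_b\big(f(\cdot-d)\big)$ and $f'=c^{-1}\widetilde V'(\eta)\,y$. In particular $f$ attains its maximum at $\alpha$ and is nonincreasing on $[\alpha,\alpha+1]$.

Let $s\in[\alpha+\frac14,\alpha+\frac12]$ and $\xi\in[\alpha+\frac12,\alpha+1]$, and note that $s\geq\alpha+d+c\bar\tau$. Solving $bu'+u=f(\cdot-d)$ on $[s,\xi]$ and on $[\alpha+d,s]$, we get
\[
u(\xi)\leq\max\{u(s),f(s-d)\},\qquad u(s)\geq\vartheta\,u_++(1-\vartheta)f(s-d),
\]
where $\vartheta=\exp(-\int_{\alpha+d}^s1/b)\leq e^{-1}$. The second inequality gives $f(s-d)-u_+\leq2q_+(s)$. The first then gives $q_+(\xi)\leq2q_+(s)\leq2|y(s)|$. We square, integrate in $s$, and argue in the same way for $-u$:
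\begin{equation}\label{eq:half}
q_+\leq4\|y\|\ \text{ on }[\alpha+\tfrac12,\alpha+1],\qquad q_-\leq4\|y\|\ \text{ on }[\beta+\tfrac12,\beta+1].
\end{equation}
Next, $|\bar y|=B|\bar u'|$ implies $|\bar y(\xi)|\leq|\bar y(s)|+|\bar y(s+1)|$ for every $\xi$ and $s\in[\xi-1,\xi]$. Integration in $s$ yields $|\bar y|\leq2\|y\|$, and therefore
\[
y(\xi)\leq2\|y\|+q_+(\xi+1)+q_-(\xi)\quad\text{for all }\xi .
\]
So $y\leq2\|y\|+M$ everywhere. On $[\alpha-\frac12,\alpha]\subset[\beta+\frac12,\alpha]$ we obtain the better bound $y\leq10\|y\|$, by \eqref{eq:half} and because $q_-=0$ on $[\beta+1,\alpha]$.

By \eqref{eq:Eb}, $u(\alpha)=\int_0^\infty f(\alpha-s)\dd\varpi(s)$ for a probability measure $\varpi$ with
\[
\varpi\big((s,\infty)\big)\leq\zeta(s):=\min\big\{1,e^{-(s-d)/(c\bar\tau)}\big\}.
\]
We have $\int_0^\infty\zeta=\rho$ and $\int_{1/2}^\infty\zeta\leq\int_0^\infty2s\zeta(s)\dd s\leq2\rho^2$. Since $\max u\leq f(\alpha)$ and $u(\alpha)=u_+$,
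\begin{align*}
M_+&\leq f(\alpha)-u(\alpha)=\int_0^\infty\varpi\big((s,\infty)\big)f'(\alpha-s)\dd s\\
&\leq\frac Lc\int_0^\infty\zeta(s)\max\{y(\alpha-s),0\}\dd s\leq\sigma L\big(10\|y\|+2\rho M\big).
\end{align*}
The same bound holds for $M_-$. Adding the two and using $4K\rho\leq\frac12$, we find $M\leq40K\|y\|$.

\smallskip\noindent\emph{Step 3: the bound on $M$ in case (B).}
Take $\xi_M\in(\alpha,\alpha+1)$ and $Y$ as in Lemma \ref{lem:steep}, so that $M_+=Y(\alpha)$. As $\rho\leq\frac18$, inequality \eqref{eq:steep} shows that $Y$ is at least halved over each subinterval of $[\xi_M-1,\xi_M]$ of length $\frac14$.

If $\xi_M\geq\alpha+\frac12$, then \eqref{eq:qy} gives $|y|\geq M_+-Y\geq M_+/2$ on $[\alpha+\frac14,\alpha+\frac12]$. If $\xi_M<\alpha+\frac12$, then $y=Y-Y(\cdot+1)\geq2M_+-M_+$ on $[\alpha-\frac12,\alpha-\frac14]$. In both cases $M_+\leq4\|y\|$. The same holds for $M_-$, so $M\leq8\|y\|$.

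\smallskip\noindent\emph{Step 4: $d\neq1$.}
Suppose that $d=1$, so that we are in case (A). Let $\xi_M\in[\alpha,\alpha+1]$ be a maximum point of $u$; then $f(\xi_M-1)=\max u$. Since $f$ is nondecreasing on $[\alpha-1,\alpha]$, we have $bu'=f(\cdot-1)-u\geq0$ on $[\xi_M,\alpha+1]$. Thus $\alpha+1$ is also a maximum point, and $\max u=f(\alpha)=\max f$. The weight in \eqref{eq:Eb} is positive, so $f$ is constant. Then $u$ is constant, a contradiction.
\end{proof}

\section{Homeomorphism and fixed point index}\label{sec:index}

\subsection{The response map}

Let $I=[\inf V,\sup V]$, let $|I|$ be its length, and let $\Pi\colon\R\to I$ be the nearest point projection. Since $W(h,\cdot)$ is a nondecreasing contraction,
\begin{equation}\label{eq:between}
W(h,w)\text{ lies between }w\text{ and }V(h).
\end{equation}
With the convention $1/0=\infty$, we set
\[
c^*=\min\Big\{\frac1\delta,\frac{2L}{1-\bar k}\Big\},\quad c_*=\frac12\min\{c_0,c^*\},\quad A^*=\frac{|I|}{1-\bar k}+\frac L{c_*},\quad Q=[0,A^*]\times[c_*,c^*].
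\]
We also fix $R>0$ and consider $|\ell|\leq R$.

We describe a velocity profile by a unimodal shape $u$ with range $[0,1]$, a minimum $\nu\in I$ and an amplitude $A$. For $(A,c)\in Q$, put $v=\nu+Au$, $\eta=c^{-1}(Bu-\langle u\rangle)$, $H=\ell+A\eta$, and
\[
g(\xi)=\frac{W\big(H(\xi-c\delta),v(\xi+1)\big)-W(\ell,\nu)}{A},\qquad b(\xi)=c\,\tau\big(H(\xi-c\delta),v(\xi),v(\xi+1)\big).
\]
For $A=0$ we use the limit $g(\xi)=\partial_hW(\ell,\nu)\eta(\xi-c\delta)+\partial_wW(\ell,\nu)u(\xi+1)$. The response to this profile is
\begin{equation}\label{eq:response}
z=E_bg,\qquad Z=G_\eps z,\qquad\tilde\nu=\Pi\big(W(\ell,\nu)+A\min Z\big).
\end{equation}
These depend continuously, in the sup-norm, on $(\eps,\ell,u,\nu,A,c)$ for $\eps\geq0$. For fixed $\eps>0$, the function $Z$ is real analytic and depends continuously on the data in the $C^2$-norm. In particular, if it is unimodal, then it is strictly unimodal. This is the purpose of the smoothing.

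We have $0\leq W(h,v(\xi+1))-W(h,\nu)\leq\bar kA$, $W(h,\nu)\in I$ and $\osc\eta\leq1/c$. Hence
\begin{equation}\label{eq:osc}
\osc Z\leq\osc g\leq\bar k+\min\Big\{\frac Lc,\frac{|I|}A\Big\},
\end{equation}
where the last fraction is omitted if $A=0$. In this estimate $L$ may be replaced by the maximum of $\partial_hW(h,\nu)$ over $|h-\ell|\leq A/c$. The arguments of $\tau$ stay in a compact set, so $b$ is bounded away from zero. As $z'=(g-z)/b$, there is a constant $C\geq\theta$, independent of $\eps$ and of $(\ell,u,\nu,A,c)$, such that $|Z'|\leq C$.

\subsection{Straightening the set of shapes}

Let $\mathcal U$ be the set of pairs $(p,u)$, where $0<p<P$ and $u$ is continuous and $P$-periodic, nondecreasing on $[0,p]$ and nonincreasing on $[p,P]$, with $u(0)=0$ and $u(p)=1$. This set is not convex, because $p$ varies. Following \cite[Section 6.2]{GH}, let $\phi_p$ be the increasing homeomorphism of $[0,P]$ which is affine on each half and sends $P/2$ to $p$. Define
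\[
\X=\Big\{(p,u,\nu)\in\mathcal U\times I\colon\ \tfrac1{4C}\leq p\leq P-\tfrac1{4C},\ \ u\circ\phi_p\text{ is $8C$-Lipschitz}\Big\}.
\]

\begin{lem}\label{lem:convex}
The map $(p,u,\nu)\mapsto(p,u\circ\phi_p,\nu)$ is a homeomorphism from $\X$ onto a compact convex subset of $\R\times C([0,P])\times\R$. The set $\X$ contains every $(p,u,\nu)\in\mathcal U\times I$ for which $u$ is $4C$-Lipschitz.
\end{lem}
\begin{proof}
The image is $[\frac1{4C},P-\frac1{4C}]\times\mathcal W\times I$, where $\mathcal W$ consists of the $8C$-Lipschitz functions which go monotonically from $0$ to $1$ on $[0,P/2]$ and monotonically back to $0$ on $[P/2,P]$. This set is convex, and it is compact by the Arzel\`a--Ascoli theorem. Both $\phi_p$ and $\phi_p^{-1}$ depend continuously on $p$ in the sup-norm, so the map and its inverse are continuous. If $u$ is $4C$-Lipschitz, then $p$ and $P-p$ are at least $1/(4C)$. Since the slopes of $\phi_p$ are less than $2$, the last claim follows.
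\end{proof}

We identify $\X$ with this convex set. For a strictly unimodal function $Z$, let $s(Z)\in\R/P\Z$ be its minimum point. Let $\mathcal N(Z)=(\tilde p,\tilde u)\in\mathcal U$, where
\[
\tilde u=\frac{Z(\cdot+s(Z))-\min Z}{\osc Z}
\]
and $\tilde p$ is the maximum point of $\tilde u$ in $(0,P)$. The extreme points being unique, $s$ and $\mathcal N$ are continuous in the sup-norm on the set of strictly unimodal functions.

For $\lambda\in[0,1]$ and $x=(p,u,\nu,A,c)\in\X\times Q$, we now compute \eqref{eq:response} \emph{with the amplitude $\lambda A$ in place of $A$}. For $\eps>0$, let $\Dcal^\eps$ be the relative interior, in $[0,1]\times[-R,R]\times\X\times Q$, of the set of those $(\lambda,\ell,x)$ for which $Z$ is unimodal, $\osc Z>\frac12$ and $\cos\theta s(Z)>0$. On $\Dcal^\eps$ we define
\begin{equation}\label{eq:F}
\Fcal_{\lambda,\ell}(x)=\big(\mathcal N(Z),\ \tilde\nu,\ \lambda A+\osc Z-1,\ c-\sin\theta s(Z)\big).
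\end{equation}
This map is continuous. By Lemma \ref{lem:convex}, its values lie in a compact subset of $\X\times\R^2$.

For $\eps\geq0$, let $\Scal^\eps$ be the compact set of all $(\lambda,\ell,x)\in[0,1]\times[-R,R]\times\X\times Q$ such that
\begin{equation}\label{eq:S}
Z=\min Z+\mu u\quad\text{with }\mu=1+(1-\lambda)A,\qquad\text{and}\qquad\tilde\nu=\nu .
\end{equation}
At a fixed point of \eqref{eq:F} we have $s(Z)=0$, so the fixed points are exactly the elements of $\Scal^\eps\cap\Dcal^\eps$. By continuity and compactness,
\begin{equation}\label{eq:usc}
\text{every neighbourhood of }\Scal^0\text{ contains }\Scal^\eps\text{ for all small }\eps .
\end{equation}

\subsection{Location of the fixed points and invariance of the shape}

\begin{lem}\label{lem:S0}
Let $(\lambda,\ell,p,u,\nu,A,c)\in\Scal^0$. Then $u$ is a profile with speed $c$, and $c_*<c<c^*$ and $A<A^*$. If $A=0$, then $(\ell,\nu,c)$ is a Hopf point. If $A>0$ and $\lambda=1$, then $(\ell,\nu+Au,c)$ is a stop-and-go wave.
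\end{lem}
\begin{proof}
By \eqref{eq:S} we have $bu'+u=(g-\min z)/\mu$. This is \eqref{eq:profile} with
\[
\widetilde W(h,w)=\frac1\mu\left(\frac{W(\ell+\lambda Ah,\nu+\lambda Aw)-W(\ell,\nu)}{\lambda A}-\min z\right),
\]
where the quotient is replaced by its limit if $\lambda A=0$. Since $\mu\geq1$, this function is admissible in Definition \ref{def:profile}. Proposition \ref{prop:speed} gives $c>c_*$ and $c\delta\neq1$. From \eqref{eq:osc} and $\osc Z=\mu\geq1$ we get
\[
c\leq\frac L{1-\bar k},\qquad\lambda A\leq\frac{|I|}{1-\bar k},\qquad(1-\lambda)A<\frac L{c_*}.
\]
Hence $c<c^*$ and $A<A^*$.

If $A=0$, then $\nu=W(\ell,\nu)$, that is, $\nu=V(\ell)$. The first Fourier coefficient of \eqref{eq:S} reads $\chi_1(c)\hat u_1=\hat u_1$. As $\hat u_1\neq0$, Lemma \ref{lem:chi} i) applies.

If $A>0$ and $\lambda=1$, then $v=\nu+Au$ satisfies
\[
bv'+v+\gamma=W\big(H(\cdot-c\delta),v(\cdot+1)\big),\qquad\nu=\Pi(\nu+\gamma),
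\]
with the constant $\gamma=W(\ell,\nu)+A\min z-\nu$. If $\gamma>0$, then $\nu=\sup V$, and at a maximum point of $v$ the equation and \eqref{eq:between} give $v+\gamma\leq v$. If $\gamma<0$, then $\nu=\inf V$, and at a minimum point they give $v+\gamma\geq v$. So $\gamma=0$, and \eqref{eq:wave} holds.
\end{proof}

\begin{lem}\label{lem:invariance}
For all small $\eps>0$ we have $\Scal^\eps\subset\Dcal^\eps$.
\end{lem}
\begin{proof}
On $\Scal^\eps$ we have $\osc Z\geq1$ and $s(Z)=0$. It is therefore enough to show that $Z$ is unimodal in a neighbourhood of $\Scal^\eps$.

In case (A), $g$ is a nondecreasing function of a translate of $Bu$. By Lemma \ref{lem:operators}, $Z$ is unimodal or constant for all data.

In case (B), take $\eps_n\to0$ and points of $\Scal^{\eps_n}$ which converge to a point of $\Scal^0$. The corresponding $g_n$ and $b_n$ converge uniformly, so $z_n$ and $Z_n$ converge to $z$ in $C^1$. By \eqref{eq:S}, $u_n\to u$ in $C^1$. Then $g_n$ and $b_n$ converge in $C^1$, so $z_n$ and $Z_n$ converge to $z=\min z+\mu u$ in $C^2$. By Lemma \ref{lem:steep}, $z'$ has exactly two zeros per period, both simple, and this property is open in $C^2$. By compactness, $Z$ has this property at every point of $\Scal^\eps$ once $\eps$ is small. For such a fixed $\eps>0$, the property persists in a neighbourhood of $\Scal^\eps$.
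\end{proof}

\subsection{Computation of the index}

We use the fixed point index on a closed convex subset $Y$ of a Banach space \cite[\S12]{GD}. It assigns an integer $\ind(\Fcal,U)$ to each continuous map $\Fcal\colon U\to Y$, defined on a relatively open set $U\subset Y$, whose image is relatively compact and whose fixed point set is compact. We need the following properties.
\begin{itemize}
\item The index is $0$ if there is no fixed point, and $1$ for a constant map with value in $U$.
\item It is additive over disjoint open subsets of $U$ which together contain all fixed points.
\item Let $(t,x)\mapsto\Fcal_t(x)$ be continuous on a relatively open subset of $[t_0,t_1]\times Y$, with relatively compact image. If $\{(t,x)\colon\Fcal_t(x)=x\}$ is compact, then the index of $\Fcal_t$ on the slice at $t$ does not depend on $t$.
\end{itemize}
Lemma \ref{lem:convex} allows us to take $Y=\X\times\R^2$. Let $U_{\lambda,\ell}$ be the set of those $x$ for which $(\lambda,\ell,x)\in\Dcal^\eps$ and $(A,c)$ lies in the interior of $Q$.

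\begin{prop}\label{prop:index}
If $|\ell|\leq R$ and $a(\ell)>\Lambda_P(\ell)$, then $\ind(\Fcal_{1,\ell},U_{1,\ell})=1$ for all small $\eps>0$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:S0}, no point of $\Scal^0$ with this value of $\ell$ has $(A,c)\in\partial Q$. By \eqref{eq:usc}, the same holds for $\Scal^\eps$ when $\eps$ is small. Together with Lemma \ref{lem:invariance}, this shows that the fixed points in the sets $U_{\lambda,\ell}$, $0\leq\lambda\leq1$, form a compact set. So we may compute the index at $\lambda=0$.

For $\lambda=0$ we have $\tilde\nu=W(\ell,\nu)$, so a fixed point has $\nu=V(\ell)$. For this $\nu$ we have $\hat Z_j=e^{-\eps j^2}\chi_j(c)\hat u_j$, and \eqref{eq:S} becomes
\begin{equation}\label{eq:modes}
e^{-\eps j^2}\chi_j(c)\,\hat u_j=(1+A)\,\hat u_j,\qquad j\geq1 .
\end{equation}
Since $\hat u_1\neq0$, Lemma \ref{lem:chi} ii) gives $c=c_\ell$ and $A=A_\ell:=e^{-\eps}\chi_1(c_\ell)-1$. Lemma \ref{lem:chi} iii) then gives $\hat u_j=0$ for $j\geq2$. The only possible fixed point is thus
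\[
x_0=\big(P/2,\,u_0,\,V(\ell),\,A_\ell,\,c_\ell\big),\qquad u_0(\xi)=\tfrac12(1-\cos\theta\xi).
\]
The function $u_0$ is a profile with speed $c_\ell$, for $\widetilde W(h,w)=(ah+kw)/\chi_1(c_\ell)+\text{const}$. Hence $c_\ell>c_*$. By Lemma \ref{lem:chi} we also have $c_\ell<c^*$, and $0<A_\ell<A^*$ for small $\eps$. So $(0,\ell,x_0)\in\Scal^\eps$, and $x_0\in U_{0,\ell}$ is a fixed point.

Let $Z^t=(1-t)Z+2t\re(\hat Z_1e^{i\theta\xi})$ for $0\leq t\leq1$, and note that $|(Z^t)'|\leq2C$. At $x_0$, each $Z^t$ equals $(1+A_\ell)u_0$ up to a constant. By continuity in $C^2$, there is a neighbourhood $U\subset U_{0,\ell}$ of $x_0$ on which every $Z^t$ is strictly unimodal, with $\osc Z^t>\frac12$ and $\cos\theta s(Z^t)>0$. Replace $Z$ by $Z^t$ in \eqref{eq:F}. This multiplies the left-hand side of \eqref{eq:modes} by $1-t$ for $j\geq2$, so $x_0$ remains the only fixed point in $U$.

At $t=1$, the first component of the map is the constant $(P/2,u_0)$. We join this map to the constant map $x_0$ by a straight line, with parameter $r\in[0,1]$. A fixed point has $u=u_0$ and $\nu=(1-r)W(\ell,\nu)+rV(\ell)$, so $\nu=V(\ell)$. Then $e^{-i\theta s(Z^1)}=\chi_1(c)/|\chi_1(c)|$, and the last component gives
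\[
(1-r)\frac{\im\chi_1(c)}{|\chi_1(c)|}+r\,(c_\ell-c)=0 .
\]
By Lemma \ref{lem:chi} ii), $c=c_\ell$, and then $A=A_\ell$. Thus $x_0$ is again the only fixed point, and the index is $1$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:existence}}

Take $R>|\ell|$. By Proposition \ref{prop:index}, for every small $\eps>0$ there is a point $(1,\ell,x_\eps)\in\Scal^\eps$. Along a sequence $\eps\to0$, these points converge to some $(1,\ell,x)\in\Scal^0$. Since $a(\ell)\neq\Lambda_P(\ell)$, Lemma \ref{lem:S0} shows that $A>0$ and that $x$ defines a stop-and-go wave. The statements about the ring follow from Lemma \ref{lem:unstable}, with $P=N$ and $P=N/m$.\qed

\subsection{Proof of Theorem \ref{thm:branch}}

The rectangle $Q$ does not depend on $R$. We can therefore choose $R>|\ell_0|$ so large that $\partial_hW(h,\nu)<(1-\bar k)c_*$ whenever $\nu\in I$ and $|h|\geq R-A^*/c_*$. Let $\Sigma$ be the compact set of all $(\ell,x)$ with $(1,\ell,x)\in\Scal^0$. By \eqref{eq:osc} and the sentence following it, no point of $\Sigma$ has $|\ell|=R$.

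By Lemma \ref{lem:S0}, the continuous map $(\ell,x)\mapsto(\ell,\nu+Au,c)$ sends $\Sigma$ to stop-and-go waves and Hopf points. The points of $\Sigma$ with $(A,c)\in\partial Q$ have $A=0$ and $\ell\neq\ell_0$. They form two compact sets $\mathcal H_-$ and $\mathcal H_+$, according as $\ell<\ell_0$ or $\ell>\ell_0$. It suffices to show that a connected component of $\Sigma$ meets both.

Suppose not. In a compact metric space, two closed sets which are not met by a common component are separated by a partition of the space into two compact sets \cite[Chapter I]{Whyburn}. So $\Sigma=\Sigma_-\cup\Sigma_+$, with $\Sigma_\pm$ compact and disjoint, and $\mathcal H_\pm\subset\Sigma_\pm$. Choose open neighbourhoods $O_\pm$ of $\Sigma_\pm$ in $[-R,R]\times\X\times Q$, with disjoint closures, such that:
\begin{itemize}
\item $|\ell|<R$ on $O_-\cup O_+$;
\item $O_-$ contains no point with $(A,c)\in\partial Q$ and $\ell\geq\ell_0$;
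\item $O_+$ contains no point with $(A,c)\in\partial Q$ and $\ell\leq\ell_0$.
\end{itemize}
For small $\eps>0$, the set $\Scal^\eps\cap\{\lambda=1\}$ lies in $O_-\cup O_+$ and in $\Dcal^\eps$. Its two parts are compact. Let $i_\pm(\ell)$ be the index of $\Fcal_{1,\ell}$ on $\{x\in U_{1,\ell}\colon(\ell,x)\in O_\pm\}$. By homotopy invariance, $i_-$ is constant on $[\ell_0,R]$ and $i_+$ is constant on $[-R,\ell_0]$. Since $i_-(R)=i_+(-R)=0$, additivity gives $\ind(\Fcal_{1,\ell_0},U_{1,\ell_0})=0$. This contradicts Proposition \ref{prop:index}.\qed

\subsection{Proof of Theorem \ref{thm:global}}\label{sec:proofglobal}

Write $\Lambda=\Lambda_N^*$. For real $C^2$ functions $v_n(t)$, $n\in\Z/N\Z$, set $y_n=v_{n+1}-v_n$ and $f_n=T\dot v_n+v_n-\kappa y_n$. We claim that there is $\gamma>0$ such that, whenever the $v_n$ have compact support,
\begin{equation}\label{eq:popov}
\sum_n\int_\R\big(\Lambda^2y_n^2-\dot f_n^2+\gamma f_ny_n\big)\dd t\leq0 .
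\end{equation}
By Plancherel's theorem it suffices to check the corresponding inequality for each mode $e^{i(\omega t/T+n\theta)}$, where $\omega\in\R$ and either $\theta=0$ or $2\pi/N\leq|\theta|\leq\pi$. The case $\theta=0$ is trivial, and the case $|\theta|=\pi$ follows by continuity. Otherwise put $S=\sin^2(\theta/2)$, $r=\omega\cot(\theta/2)$ and $r_0=1+2\kappa$. The amplitudes of $y$ and $f$ are
\[
\hat y=e^{i\theta}-1,\qquad\hat f=1+2\kappa S+i(\omega-\kappa\sin\theta).
\]
A direct computation gives
\[
\re\big(\overline{\hat f}\,\hat y\big)=\tfrac12(r-r_0)|\hat y|^2,\qquad\omega^2|\hat f|^2=\Phi_S(r)|\hat y|^2,
\]
where
\[
\Phi_S(r)=\frac{r^2}{4(1-S)}\Big(1+4\kappa S+S(r-2\kappa)^2+\frac{S^2r^2}{1-S}\Big).
\]This expression is nondecreasing in $S$, so $\Phi_S\geq\Phi:=\Phi_{\sin^2(\pi/N)}$. Moreover $\Phi(r_0)=T^2\Lambda^2$ and $\Phi'(r_0)>0$. The function $\Phi$ is a positive combination of $r^2$, $r^4$ and $r^2(r-2\kappa)^2$. Each of these lies above its tangent at $r_0$. For the third, note that it dominates the convex function $\max\{r(r-2\kappa),0\}^2$, with equality near $r_0$. Hence
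\[
\Phi_S(r)\geq T^2\Lambda^2+\Phi'(r_0)(r-r_0),
\]
which proves \eqref{eq:popov} with $\gamma=2\Phi'(r_0)/T^2$.

Now consider a solution of \eqref{eq:FVD}, for which $y_n=\dot h_n$ and $f_n=V(h_n)$. The largest speed decreases while it exceeds $\sup V$, and the smallest increases while it is below $\inf V$. So the $v_n$ are bounded for $t\geq0$, and by the equation so are $\dot v_n$ and $\ddot v_n$. Let
\[
\mathcal E(t)=\sum_n\int_\ell^{h_n(t)}\big(V(h)-V(\ell)\big)\dd h\geq0 .
\]
Since $\sum_ny_n=0$, we have $\dot{\mathcal E}=\sum_nf_ny_n$. Apply \eqref{eq:popov} to the product of $v_n$ with a cut-off function which equals $1$ on $[1,t]$, is supported in $[0,t+1]$, and is bounded in $C^2$ independently of $t$. We obtain
\[
\gamma\,\mathcal E(t)+\int_1^t\sum_n\big(\Lambda^2-V'(h_n)^2\big)\dot h_n^2\dd s\leq\text{const}\qquad\text{for all }t\geq1 .
\]
As $V$ is strictly increasing, the bound on $\mathcal E$ shows that the $h_n$ are bounded. The integrand is nonnegative, uniformly continuous and integrable, so it tends to zero.

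Along any orbit in the $\omega$-limit set we thus have $(\Lambda^2-V'(h_n)^2)\dot h_n^2\equiv0$ for each $n$. Since $V'=\Lambda$ on no open interval, each $h_n$ is constant along that orbit. The speeds are then all equal, and so are the numbers $V(h_n)=T\dot v_n+v_n$. Hence $h_n=\ell$. The only solution of $T\dot v+v=V(\ell)$ which is bounded on $\R$ is $V(\ell)$, so the $\omega$-limit set is the uniform flow.\qed

\section{The optimal velocity and full velocity difference models}\label{sec:examples}

Equation \eqref{eq:FVD} is \eqref{eq:model} with
\[
\delta=0,\qquad\tau=\frac T{1+\kappa},\qquad W(h,w)=\frac{V(h)+\kappa w}{1+\kappa}.
\]
Thus $a=V'(\ell)/(1+\kappa)$ and $k=\kappa/(1+\kappa)$, and \eqref{eq:LB} gives $\Lambda_P=\Lambda_P^*/(1+\kappa)$. Theorems \ref{thm:existence} and \ref{thm:global} combine into a sharp alternative for every number of vehicles.

\begin{cor}\label{cor:dichotomy}
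Let $V\in C^1(\R)$ be bounded, with $V'$ positive, bounded, and equal to $\sup V'$ on no open interval. Suppose that $\kappa=0$ or $4T\sup V'\leq(1+\kappa)^2$, and let $N\geq3$.
\begin{enumerate}[label={\roman*)}]
\item If $\sup V'\leq\Lambda_N^*$, then for every $\ell$ all solutions of \eqref{eq:FVD} converge to the uniform flow.
\item If $\sup V'>\Lambda_N^*$, then stop-and-go waves exist for a nonempty open set of values of $\ell$. There is one with exactly $m$ jams whenever $m<N/2$ and $V'(\ell)>\Lambda_{N/m}^*$.
\end{enumerate}
\end{cor}

Consider the function $V(h)=\tanh(h-2)+\tanh2$ of \cite{Bando}, for which $\sup V'=V'(2)=1$. With $\kappa=0$ and $T=1$, alternative i) holds for $N\leq4$ and alternative ii) for $N\geq5$. For $N=100$ and $\ell=2$ we obtain $24$ distinct waves, with $1,\dots,24$ jams. With $\kappa=6$ and $T=10$, which falls under case (B), alternative i) holds for $N\leq15$ and alternative ii) for $N\geq16$.

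For the same $V$ and $\kappa=0$, let $m<N/2$ satisfy $2T\cos^2(\pi m/N)>1$. The mode $m$ then has exactly two Hopf points, located at
\[
\ell_\pm=2\pm\operatorname{arcosh}\big(\sqrt{2T}\cos(\pi m/N)\big).
\]
By Theorem \ref{thm:branch}, they are joined by a continuum whose other elements are all waves with exactly $m$ jams. The same conclusion holds for the delayed model $T\dot v_n=V(h_n(t-\delta))-v_n$ under Assumption \ref{as:W}, provided that $V'$ tends to zero at infinity, exceeds $\Lambda_{N/m}$ somewhere, and equals it at exactly two points. This is the connection between Hopf points observed numerically in \cite{OWK}.

\end{document}
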